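\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue}

\newenvironment{defn}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\kap}{\varkappa}
\newcommand{\VF}{\Upsilon}
\newcommand{\R}{{\mathrm{R}}}
\newcommand{\E}{{\mathrm{E}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}

\title{On the relation between the magnitude of OTOCs\\ and the energy response}
\author{Claude}
\date{Autonomous unpublished manuscript}

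\begin{document}

\maketitle

\begin{abstract}
The ladder identity of Gu and Kitaev gives the magnitude of the leading growing mode of an OTOC in terms of the retarded kernel. We derive an exact identity that involves all modes and connects them to time-ordered correlators: the slope of a response function at a Matsubara frequency is the full sum of retarded ladders plus explicit regular terms. For the SYK chain, the magnitude of the maximally chaotic wavefront can therefore be read off from the energy response, without the Schwarzian approximation. We also show that for each even $q\geq4$, each odd $n$, and all couplings outside a discrete set, the energy correlator skips a pole where the Lyapunov exponent equals $2\pi n/\beta$. This had been conjectured, and checked in the chain only at large $q$ or low temperature.
\end{abstract}

\tableofcontents

\section{Introduction}

In a system with many degrees of freedom per site, a connected out-of-time-order correlator (OTOC) goes through a stage of exponential growth, $C^{-1}e^{\kap t}$. If four-point functions are given by ladder diagrams, the constants $C$ and $\kap$ are related. In units where $\beta=2\pi$, the ladder identity of Gu and Kitaev~\cite{GK} reads
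\begin{equation}\label{GK}
C=2N\cos\frac{\pi\kap}{2}\cdot t_B\,\calN\,,
\end{equation}
where $t_B$ is the branching time and $\calN$ is an inner product of vertex functions. In an SYK chain~\cite{GQS}, all these quantities depend on the momentum $p$, and $C(p)^{-1}$ has a pole at the imaginary momentum $p_1$ such that $\kap(p_1)=1$. At strong enough coupling, this pole produces a butterfly front that saturates the chaos bound~\cite{MSS}. The identity was later complemented by the bound $t_B\kap\leq2$~\cite{ZGK}.

Equation \eqref{GK} is an asymptotic statement about one mode, and all its ingredients are out of time order. More is known at maximal chaos. There, $C$ is proportional to the specific heat~\cite{MS,KS}, and $p_1$ is visible in the energy correlator, which has a line of poles through $(\omega,p)=(i,p_1)$ with a residue vanishing at that point~\cite{GSS17,BLL,BDGL,BJMM}. This is called pole skipping. Choi, Mezei, and S\'arosi conjectured that it persists away from maximal chaos~\cite{CMS}. Gao and Liu proposed that the whole function $\kap(p)$ is traced by pole-skipping points at higher Matsubara frequencies~\cite{GL}. In the SYK chain away from the low-temperature limit, both proposals were checked using the explicit solution at $q\to\infty$. In a different direction, Grozdanov, Schalm, and Scopelliti observed that in a weakly coupled theory at zero frequency, the kernels for transport and for OTOCs are similar operators, and asked whether this is related to pole skipping~\cite{GSS18}.

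We will obtain an identity that holds at any $q$, any coupling, and any momentum, with no single-mode ansatz. Let $\Pi(s,p)$ be an ordinary response function at frequency $\omega=is$, and let $F^\R_s$ be the sum of all retarded ladders. Then for each positive integer $n$,
\begin{equation}\label{intro}
\partial_s\Pi\big|_{s=n}=(-1)^n\,\frac{\pi}{2}\,\bigl(e,F^\R_n\,e\bigr)+\text{explicit regular terms},
\end{equation}
where the vertex $e$ is found from a Euclidean equation. The precise form is \eqref{identity}. Behind it is a factor that equals $-\cos(\pi s/2)$ for $n=1$. The same cosine that divides the retarded ladders in the OTOC thus multiplies them in the response function, so that a pole of the former corresponds to a skipped pole of the latter. From this we get the residue of $C(p)^{-1}$ in terms of the energy response, and a proof of the pole-skipping proposals for the SYK chain at finite $q$, apart from a discrete set of couplings. We also show that the skipped pole is joined to the diffusion pole by a continuous curve.

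\section{Preliminaries}

We set $\beta=2\pi$ and write complex times as $\theta=\tau+it$. A tilde denotes the Fourier transform in $t$ along the line $\tau=\pi$. For functions of real frequency, we use the notation
\begin{equation}
(a,b)=\int\frac{d\omega}{2\pi}\,a(\omega)b(\omega)\,,\qquad
(a*b)(\omega)=\int\frac{d\omega'}{2\pi}\,a(\omega-\omega')b(\omega')\,.
\end{equation}

\begin{defn}[The model.]
Each site carries $N$ Majorana modes, and $q\geq4$ is even. There are random $q$-body terms on each site, of strength $J_0$, and terms with $q/2$ fermions from each of two adjacent sites, of strength $J_1\neq0$, normalized as in~\cite{CMS}. We take $N\to\infty$ first. The two-point function $g(\theta)=\langle\chi(\theta)\chi(0)\rangle$ is then that of the SYK model with $J^2=J_0^2+J_1^2$:
\begin{equation}\label{SD}
g(\theta)=\int d\sigma(y)\,\frac{e^{-(\theta-\pi)y}}{2\cosh\pi y}\,,\qquad
G(z)=\int\frac{d\sigma(y)}{z-y}=\frac{1}{z-\Sigma(z)}\,.
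\end{equation}
Here $\sigma$ is an even probability measure, and $\Sigma$ is related to $J^2g^{q-1}$ as $G$ is to $g$. The second moment of $\sigma$ is $m_2=2^{2-q}J^2$, and
\begin{equation}\label{Gbounds}
|G(z)|\leq\frac{1}{|\Im z|}\,,\qquad
|\Sigma(z)|\leq\frac{m_2}{|\Im z|}\,,\qquad
|zG(z)|\leq1+\frac{m_2}{(\Im z)^2}\,.
\end{equation}
We make one assumption about the solution: for each $J>0$, the function $g(\theta)$ decays exponentially as $|t|\to\infty$, uniformly in $0\leq\tau\leq2\pi$. This is the usual picture of the model at nonzero temperature; see~\cite{Dodelson} for the quasinormal modes.
\end{defn}

\begin{defn}[Rails and rungs.]
A pair of rails with total frequency $is$ and relative frequency $u$ gives the factor
\begin{equation}
W_s(u)=G\Bigl(u+\frac{is}{2}\Bigr)\,G\Bigl(u-\frac{is}{2}\Bigr)\,.
\end{equation}
At momentum $p$, a rung gives $\lambda R(\theta)$, where
\begin{equation}
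R(\theta)=(q-1)J^2g(\theta)^{q-2},\qquad
\lambda=\lambda(p)=1-\frac{qJ_1^2}{2(q-1)J^2}\,(1-\cos p)\,.
\end{equation}
(The factor $\lambda(p)$ is denoted by $s(p)$ in~\cite{GK}.) Momentum enters only through $\lambda$, which we treat as a complex variable. We have $|R(\theta)|\leq R_0:=R(0)=(q-1)m_2$. The function $\tilde R$ is even, nonnegative, and real analytic; hence it is positive almost everywhere. The same is true of $\tilde g$. We also need the even function
\begin{equation}
r(z)=\int\frac{dy}{2\pi}\,\frac{2\sinh(\pi y)\,\tilde R(y)}{y-z}
=\int\frac{dy}{2\pi}\,\frac{2y\sinh(\pi y)\,\tilde R(y)}{y^2-z^2}\,.
\end{equation}
For integer $m$ and real $y$, it satisfies
\begin{equation}\label{rdisc}
r(im)=\int_0^{2\pi}R(\tau)e^{im\tau}d\tau\,,\qquad
r(y+i0)-r(y-i0)=2i\sinh(\pi y)\,\tilde R(y)\,.
\end{equation}
In the upper half-plane, $r$ is the Fourier transform of a retarded function that decays exponentially and is bounded by $2R_0$. So it is smooth up to the real axis, with bounded derivatives. Since $|y^2-z^2|\geq(\Im z)^2$, for real $\omega$ and $\nu>0$ we get
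\begin{equation}\label{rbounds}
|r(\omega+i\nu)|\leq\frac{M}{\nu^2}\,,\qquad
|\Im r(\omega+i\nu)|\leq\frac{2M|\omega|}{\nu^3}\,,\qquad
\int|r(\omega+i\nu)|^2d\omega\leq\frac{\pi M^2}{\nu^3}\,,
\end{equation}
where $M=-2R'(0)$. Note that $|g'(0)|=\frac12\int d\sigma\,y\tanh\pi y\leq\frac{\pi}{2}m_2$, which implies $M\leq2\pi R_0^2$.
\end{defn}

\begin{defn}[Retarded ladders.]
In the frequency representation~\cite{ZGK}, the retarded kernel and the sum of retarded ladders are
\begin{equation}
K^\R_s\varphi=W_s\cdot(\tilde R*\varphi)\,,\qquad
F^\R_s=(1-\lambda K^\R_s)^{-1}W_s\,.
\end{equation}
For real $s>0$, we have $W_s(\omega)>0$, so the nonzero spectrum of $K^\R_s$ is that of a compact symmetric operator with positive kernel. By the Perron--Frobenius theorem, the largest eigenvalue $k(s)$ is simple, and its eigenfunction is even and positive. The Lyapunov exponent solves the equation $\lambda(p)k(\kap)=1$, and $t_B=-\lambda k'(\kap)$. If $1/\lambda_*$ is any simple eigenvalue with real eigenfunction $\tilde\VF$, then
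\begin{equation}\label{Fpole}
F^\R_s=\frac{\tilde\VF\,(\tilde\VF,\,\cdot\,)}{\calN\,(1-\lambda/\lambda_*)}+\text{regular},\qquad
\calN=\lambda_*\bigl(\tilde\VF,\tilde R*\tilde\VF\bigr)>0\,.
\end{equation}
For the leading mode, $\calN$ is the inner product in \eqref{GK}, taken with the rung $\lambda R$.
\end{defn}

\begin{defn}[Euclidean ladders.]
At total Matsubara frequency $n$, the relative frequency takes the values $u\in i\bigl(\ZZ+\frac{n+1}{2}\bigr)$. Fermi statistics makes all functions odd in $u$. A bilinear operator is described by a vertex $D(u)$, and its correlator is obtained from the Bethe--Salpeter equation~\cite{MS,GQS}:
\begin{gather}
f=W_nD+\lambda K^\E_nf\,,\qquad
(K^\E_nf)(u)=\frac{W_n(u)}{2\pi}\sum_{u'}r(u-u')f(u')\,,\label{BS}\\
\Pi(n,\lambda)=\frac{1}{2\pi}\sum_uD(u)\bigl(f(u)-W_n(u)D(u)\bigr)\,.\label{PiE}
\end{gather}
We have removed the ladder with no rungs, which does not depend on $p$. The energy density is $\varepsilon=-\frac1q\sum_j\chi_j\partial_\tau\chi_j$. It corresponds to $D(u)=u$, and its Euclidean correlator is $-2Nq^{-2}\,\Pi$ up to the removed term and contact terms. More generally, $D$ may be any odd function that is analytic in $u$ and $s$ off the lines $\Im u=\pm\frac12\Re s$ and is $O(1+|u|)$ away from them.

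The kernels $K^\E_0$ and $K^\E_1$ have no positive eigenvalues. Indeed, for $n=0,1$ and $u\neq0$, the two arguments of $G$ lie on the same imaginary half-axis, so $W_n(u)<0$. On the other hand, the convolution with $r$ is a positive operator, being the multiplication by $R(\tau)$.
\end{defn}

\begin{defn}[A remark on spectra.]
Suppose that a Banach space $X$ is continuously and densely embedded in $Y$, and that $T$ is a compact operator on both. Then its nonzero eigenvalues and generalized eigenvectors are the same in $X$ and $Y$. The reason is that $(T-\mu)^j$ has index zero for $\mu\neq0$, while the passage from $X$ to $Y$ can only enlarge the kernel and only reduce the cokernel.
\end{defn}

\section{The time-ordered ladder identity and its derivation}

\begin{defn}[The identity.]
Let $\Pi(s,\lambda)$ be the retarded continuation of \eqref{PiE}, so that the real frequency is $\omega=is$. Fix a positive integer $n$, and let $1/\lambda$ not be an eigenvalue of $K^\E_n$. For $s$ close to $n$, we shift the nonzero Matsubara points to form the lattice
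\begin{equation}
\Lambda=\Bigl\{\pm i\Bigl(\frac s2+\nu\Bigr):\ \nu\in\ZZ+\frac12\,,\ \ \Re\Bigl(\frac s2+\nu\Bigr)>\frac14\Bigr\}
\end{equation}
and solve the analogue of \eqref{BS} on it:
\begin{gather}
\bar f=W_sE\,,\qquad
E(u)=D(u)+\frac{\lambda}{2\pi}\sum_{u'\in\Lambda}r(u-u')\bar f(u')\,,\label{Edef}\\
\Pi_\Lambda(s,\lambda)=\frac{1}{2\pi}\sum_{u\in\Lambda}D\,(\bar f-W_sD)\,.
\end{gather}
The formula for $E(u)$ also makes sense in the strip $|\Im u|<\frac14$, and in particular for real $u$. Let
\begin{equation}
c_n(u)=\begin{cases}\sinh\pi u&\text{for odd }n,\\ \cosh\pi u&\text{for even }n.\end{cases}
\end{equation}
Then, with all functions evaluated at $s=n$,
\begin{equation}\label{identity}
\partial_s\Pi=\partial_s\Pi_\Lambda+(-1)^n\,\frac{\pi}{2}
\left\{\Bigl(\frac{E}{c_n},\,F^\R_n\,\frac{E}{c_n}\Bigr)
-\Bigl(\frac{D}{c_n},\,W_n\,\frac{D}{c_n}\Bigr)\right\}.
\end{equation}
This is an equality of meromorphic functions of $\lambda$. The last term accounts for the removed ladder with no rungs. The functions $E$ and $\partial_s\Pi_\Lambda$ can be singular only at Euclidean poles; for $n=1$, they are analytic at all $\lambda>0$. Since $E$ is odd, $F^\R_n$ acts on functions of parity $(-1)^{n+1}$. The Lyapunov mode is even, so it appears at odd $n$.

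We will actually prove a stronger formula, \eqref{full}, which holds in a neighborhood of $s=n$.
\end{defn}

\begin{defn}[Ladders at complex frequency.]
We first construct $\Pi(s,\lambda)$. The method goes back to Eliashberg~\cite{Eliashberg}, but we keep the contours away from the real axis so that analyticity at integer $s$ is manifest. Let $T_\pm(u)=\tanh\pi(u\mp is/2)$. Choose $0<\eta<\frac12\Re s$ such that $T_\pm$ has no pole on the line $\Im u=\pm\eta$. Let $\Lambda$ consist of the poles of $T_+$ above the strip $|\Im u|<\eta$ and the poles of $T_-$ below it. For $\eta=\frac14$, this is the lattice defined earlier. The Matsubara sum is replaced by
\begin{equation}\label{bracket}
\langle h\rangle=
\underbrace{\frac{1}{2\pi}\sum_{u\in\Lambda}h(u)}_{\langle h\rangle_1}
+\underbrace{\frac{1}{4\pi i}\biggl(\int_{\Im u=-\eta}T_-h\,du-\int_{\Im u=\eta}T_+h\,du\biggr)}_{\langle h\rangle_2}\,,
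\end{equation}
where both lines run from left to right.

Let $\calH=\calH_1\oplus\calH_2$. Here $\calH_1$ consists of odd square-summable functions on $\Lambda$, and $\calH_2$ of odd analytic functions in the strip that are uniformly square-integrable on horizontal lines. We define the rung operator on $\calH$ as follows:
\begin{equation}\label{rung}
(\calR f)(u)=\bigl\langle r(u-\cdot\,)f\bigr\rangle+
\begin{cases}
0&\text{if }u\in\Lambda,\\[3pt]
\displaystyle\int\frac{dy}{2\pi}\cosh(\pi y)\,\tilde R(y)f(u-y)&\text{if }|\Im u|<\eta.
\end{cases}
\end{equation}
We claim that the retarded function is given by
\begin{equation}\label{Pi}
f=(1-\lambda W_s\calR)^{-1}W_sD\,,\qquad
\Pi(s,\lambda)=\bigl\langle D\,(f-W_sD)\bigr\rangle=\lambda\bigl\langle W_sD\cdot\calR f\bigr\rangle\,.
\end{equation}
The proof has three steps.

\begin{enumerate}
\item \emph{Boundedness and compactness.} Write $\calR$ as a block matrix $(\calR_{ab})$. By \eqref{rbounds}, $\calR_{11}$ is bounded, and $\calR_{12}$ and $\calR_{21}$ are Hilbert--Schmidt. The block $\calR_{22}$ is made of the bounded factors $T_\pm$ and of convolutions. In the time domain, each convolution is the multiplication by a bounded function that vanishes at infinity. Since $W_s(u)\to0$ as $u\to\infty$, the operator $W_s\calR$ is compact. For fixed $\eta$ and with the lattice points labeled by $\nu$, it is locally analytic in $s$. By the analytic Fredholm theorem, \eqref{Pi} is meromorphic in $(s,\lambda)$.

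If $\Re s$ is large, we can choose $\eta\in\{\frac18,\frac14,\frac38\}$ so that the lines stay at least $\frac18$ away from the poles. Then $\|\calR\|$ is bounded uniformly in $s$. Equation \eqref{Gbounds} gives $\|W_s\|=O(1/\Re s)$ and
\begin{equation}
|W_sD|\leq\text{const}\cdot\bigl(|u+is/2|^{-1}+|u-is/2|^{-1}\bigr)\,,
\end{equation}
so $\|W_sD\|$ is uniformly bounded too. Hence, for each $\lambda$, the function $\Pi$ is bounded in some half-plane $\Re s>s_0$.

\item \emph{Independence of $\eta$.} It suffices to consider each order in $\lambda$. Let $f$ be analytic in the whole strip $|\Im u|<\frac12\Re s$, as $W_sD$ is. When a line in \eqref{bracket} crosses a pole, the residue replaces the term lost from the sum. Therefore $(\calR f)(u)$ does not change with $\eta$ as long as the lines do not cross the cut of $r(u-\cdot\,)$, which passes through $u$. In particular, $\calR f$ is again analytic in the whole strip.

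It remains to compare the two cases of \eqref{rung} at a pole $u$ of $T_+$ with $\eta_1<\Im u<\eta_2$. Move the two upper lines toward the cut and use $T_+(u-y)=-\coth\pi y$. The two half-residues and the discontinuity \eqref{rdisc} give
\begin{equation}
\begin{aligned}
&\frac{1}{4\pi i}\biggl(\int_{\Im u'=\eta_1}-\int_{\Im u'=\eta_2}\biggr)T_+(u')\,r(u-u')f(u')\,du'\\
&\qquad=\frac{r(0)f(u)}{2\pi}-\int\frac{dy}{2\pi}\cosh(\pi y)\,\tilde R(y)f(u-y)\,,
\end{aligned}
\end{equation}
apart from the residues at other poles, which are accounted for as before. This says exactly that the two cases agree. By induction, no order in $\lambda$ depends on $\eta$. The local expressions \eqref{Pi} therefore define a single meromorphic function for $\Re s>0$.

\item \emph{Integer frequencies.} Let $s=n$ and $\eta=\frac14$. Then $T_+=T_-$, and the two lines form a closed contour. The only pole it can enclose is $u=0$. Thus
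\begin{equation}\label{vanish}
\langle h\rangle_2=0\quad\text{if $s=n$, \ $h$ is analytic in the strip, and $h(0)=0$.}
\end{equation}
Odd functions vanish at zero, so $\calR_{12}=0$, while $W_n\calR_{11}=K^\E_n$. Hence \eqref{Pi} reduces to \eqref{BS} and \eqref{PiE}. A bounded analytic function in a half-plane is determined by its values at the integers. So \eqref{Pi} is the retarded function, by the standard characterization of the latter~\cite{BM}.
\end{enumerate}
\end{defn}

\begin{defn}[Derivation of the identity.]
We keep $\eta=\frac14$ and let $s$ be close to $n$.
\begin{enumerate}
\item Let $h$ be as in \eqref{vanish}. Subtract from $\langle h\rangle_2$ the same expression with $T_\pm$ taken at $s=n$, which is zero. The formula for the difference of two hyperbolic tangents gives
\begin{gather}
\langle h\rangle_2=\sin\frac{\pi(s-n)}{2}\cdot[h]_s\,,\label{sine}\\
[h]_s=\frac{1}{4\pi}\sum_\pm\int_{\Im u=\pm\eta}
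\frac{h(u)\,du}{\cosh\pi(u\mp is/2)\,\cosh\pi(u\mp in/2)}\,.
\end{gather}
The last integral converges even if $h$ grows polynomially. At $s=n$, the denominator equals $(-1)^nc_n(u)^2$. If $h$ is a product of two odd functions, both lines can then be moved to the real axis:
\begin{equation}\label{square}
[ab]_n=(-1)^n\Bigl(\frac{a}{c_n},\frac{b}{c_n}\Bigr)\,.
\end{equation}

\item We now compute $\calR_{22}$ at $s=n$. Any $f\in\calH_2$ has the form $f=c_n\varphi$, where $\varphi$ is analytic in the strip and has parity $(-1)^{n+1}$. With the notation $\bar c_n=c_n'/\pi$, we have $T_\pm f=\bar c_n\varphi$, which has no poles. Both lines in \eqref{bracket} can be collapsed onto the cut of $r$, and \eqref{rdisc} gives
\begin{equation}
(\calR_{22}f)(u)=\int\frac{dy}{2\pi}\,\tilde R(y)
\Bigl(\sinh(\pi y)\,\bar c_n(u-y)+\cosh(\pi y)\,c_n(u-y)\Bigr)\varphi(u-y)\,.
\end{equation}
The expression in parentheses is $c_n(u)$. Thus the time-ordered kernel is block triangular:
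\begin{equation}\label{triangular}
W_n\calR=\begin{pmatrix}K^\E_n&0\\[2pt] W_n\calR_{21}&\ c_nK^\R_nc_n^{-1}\end{pmatrix}.
\end{equation}
The space $c_n^{-1}\calH_2$ is dense in the subspace of $L^2(\RR)$ of parity $(-1)^{n+1}$. By the remark on spectra, the lower diagonal block has the same nonzero eigenvalues as $K^\R_n$ on that subspace.

\item Write $f=(f_1,f_2)$ and eliminate $f_1$ from the equation $f=W_sD+\lambda W_s\calR f$. Using \eqref{Edef}, we get
\begin{gather}
f_1=\bar f+\lambda(1-\lambda W_s\calR_{11})^{-1}W_s\calR_{12}f_2\,,\qquad
f_2=(1-\lambda\calK)^{-1}W_sE\,,\\
\calK=W_s\calR_{22}+\lambda W_s\calR_{21}(1-\lambda W_s\calR_{11})^{-1}W_s\calR_{12}\,.
\end{gather}
Because $r$ is even, the kernels can be transposed:
\begin{equation}
\bigl\langle D(f_1-\bar f)\bigr\rangle_1
=\lambda\bigl\langle\bar f\cdot\calR_{12}f_2\bigr\rangle_1
=\lambda\bigl\langle\calR_{21}\bar f\cdot f_2\bigr\rangle_2
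=\bigl\langle(E-D)f_2\bigr\rangle_2\,.
\end{equation}
Hence $\Pi=\Pi_\Lambda+\langle(E-D)f_2\rangle_2+\langle D(f_2-W_sD)\rangle_2$. We apply \eqref{sine} to the last two terms and find
\begin{equation}\label{full}
\Pi=\Pi_\Lambda+\sin\frac{\pi(s-n)}{2}
\Bigl(\bigl[E\,(1-\lambda\calK)^{-1}W_sE\bigr]_s-\bigl[DW_sD\bigr]_s\Bigr)\,.
\end{equation}
\end{enumerate}
By \eqref{triangular}, $\calK=c_nK^\R_nc_n^{-1}$ at $s=n$, for all $\lambda$. Differentiating \eqref{full} at that point and using \eqref{square} gives \eqref{identity}.
\end{defn}

The derivation relies on the spectral representations of the rails and the rung, but not on the self-consistency condition between them. At $n=0$, the analogue of the lower block in \eqref{triangular} is the similarity found for weakly coupled bosons in~\cite{GSS18}.

\section{Applications}

\subsection{Pole skipping and the magnitude of the OTOC}\label{sec:skip}

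\begin{defn}[Skipped poles.]
Suppose that $1/\lambda_*>0$ is a simple eigenvalue of $K^\R_n$ on functions of parity $(-1)^{n+1}$, with eigenfunction $\tilde\VF$, and is not an eigenvalue of $K^\E_n$. Then there are analytic functions $\lambda_n(s)$, $B(s,\lambda)$, and $\Pi_{\rm reg}(s,\lambda)$ such that near the point $(n,\lambda_*)$,
\begin{gather}
\Pi(s,\lambda)=\Pi_{\rm reg}(s,\lambda)+\frac{(s-n)\,B(s,\lambda)}{1-\lambda/\lambda_n(s)}\,,\qquad
\lambda_n(n)=\lambda_*\,,\label{skip}\\
B(n,\lambda_*)=(-1)^n\,\frac{\pi A^2}{2\calN}\,,\qquad
A=\Bigl(\tilde\VF,\frac{E}{c_n}\Bigr)\Big|_{s=n,\ \lambda=\lambda_*}\,.\label{amplitude}
\end{gather}
To see this, note that $\calK$ has a simple eigenvalue $\mu(s,\lambda)$ with $\mu(n,\lambda)=1/\lambda_*$. The eigenvalue and its projector are analytic~\cite{Kato}. The derivative of $1-\lambda\mu$ with respect to $\lambda$ does not vanish at our point, so the zeros of $1-\lambda\mu$ form a curve $\lambda=\lambda_n(s)$. Equation \eqref{full} then takes the form \eqref{skip}, and the value of $B$ follows from \eqref{identity} and \eqref{Fpole}.

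If $A\neq0$, the function $\Pi$ has a line of poles through $(n,\lambda_*)$, and the residue has a simple zero at that point. This is pole skipping. Its location does not depend on the vertex $D$. Conversely, if $1/\lambda$ is not an eigenvalue of either diagonal block in \eqref{triangular}, then $\Pi$ is analytic at $(n,\lambda)$.

For odd $n$, we may take $\lambda_*=1/k(n)$. The corresponding momentum $p_n$ satisfies $\kap(p_n)=n$. For $n=1$, the condition on $K^\E_1$ is automatic, so \eqref{skip} holds at every coupling, and there is no singularity with $s=1$ and $0<\lambda<\lambda(p_1)$.
\end{defn}

\begin{defn}[A check at large $q$.]
In this limit, $W_s=(u^2+s^2/4)^{-1}$ and $R(\pi+it)=v^2/\bigl(2\cosh^2\frac{vt}{2}\bigr)$, where $v=\kap(0)$. Put $\lambda=h(h-1)/2$. The equation $\lambda K^\R_s\varphi=\varphi$ is the P\"oschl--Teller problem. It has solutions of parity $(-1)^j$ at $s=v(h-1-j)$, for $j=0,1,\ldots$ Our rule thus gives
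\begin{equation}
h=1+j+\frac nv\,,\qquad j\equiv n+1\pmod 2\,.
\end{equation}
These are exactly the pole-skipping points with positive imaginary frequency that were found from the hypergeometric solution~\cite{CMS,GL}.
\end{defn}

\begin{defn}[The magnitude.]
We now combine the two ladder identities. As in~\cite{GK}, we take $t_B$ to be nonzero at $p_1$. Near that momentum,
\begin{equation}
2\cos\frac{\pi\kap}{2}\approx\pi(1-\kap)\,,\qquad
1-\lambda k(1)\approx t_B(1-\kap)\,,
\end{equation}
so \eqref{GK} becomes $C(p)\approx\pi N\calN\,(1-\lambda k(1))$. Comparing this with \eqref{skip} and \eqref{amplitude}, we obtain
\begin{equation}\label{magnitude}
\lim_{p\to p_1}C(p)\,\partial_s\Pi\bigl(1,\lambda(p)\bigr)=-\frac{\pi^2}{2}NA^2\,.
\end{equation}
Both the branching time and the inner product have canceled. The constant $C$ is defined only when the normalization of the vertex function is fixed, and if $A\neq0$, we can fix it by the condition $A=1$. The residue of $C(p)^{-1}$ at $p_1$ is then $-2/(\pi^2N)$ times the residue of $\partial_s\Pi$. The first residue is the amplitude of the maximally chaotic wavefront of~\cite{GK}. Thus both the velocity and the magnitude of that wavefront are determined by a time-ordered correlator, at finite coupling.
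\end{defn}

\subsection{The energy correlator}\label{sec:energy}

It remains to show that the energy density couples to the Lyapunov mode. Let $D(u)=u$, let $n$ be odd, and let $\lambda_*=1/k(n)$. We claim that for all $J$ outside a discrete subset of $(0,\infty)$, which may depend on $q$ and $n$, the operator $1-\lambda_*K^\E_n$ is invertible and $A\neq0$. By \eqref{skip}, the energy correlator then skips a pole at $(\omega,p)=(in,p_n)$. For $n=1$, this is the proposal of~\cite{CMS}. The points with general odd $n$ lie on the curve $\Im\omega=\kap(p)$, as proposed in~\cite{GL}.

\begin{defn}[Weak coupling.]
Let $J\to0$ at fixed $q$ and $n$.
\begin{enumerate}
\item By \eqref{Gbounds}, $(u^2+n^2/4)\,W_n(u)\to1$ uniformly on the real axis and on $\Lambda$. Since $m_2\to0$, equation \eqref{SD} shows that $R(\theta)/R_0\to1$ uniformly on bounded subsets of $0\leq\tau\leq2\pi$.

\item The eigenvalue $k(n)$ is the maximum of $(\varphi,\tilde R*\varphi)/(\varphi,W_n^{-1}\varphi)$. It is at most $4R_0/n^2$. Taking for $\varphi$ a fixed Gaussian that is wide in time, and then increasing the width, we see that $k(n)/R_0\to4/n^2$. Hence $\lambda_*R(\tau)\to n^2/4$ uniformly in $\tau$.

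\item The points of $\Lambda$ are $u=im$ with nonzero integer $m$. By the previous steps, $1-\lambda_*K^\E_n$ converges in norm to the multiplication by $m^2/(m^2-n^2/4)$. This operator has a bounded inverse. So $1-\lambda_*K^\E_n$ is invertible for small $J$, and $\|\bar f\|$ stays bounded.

\item The values $\bar f(im)$ are imaginary, and $E(\omega)$ is real for real $\omega$. Equations \eqref{Edef} and \eqref{rbounds} give
\begin{equation}
|E(\omega)-\omega|\leq\frac{2\lambda_*M}{\pi}\,|\omega|\sum_{m\geq1}\frac{|\bar f(im)|}{m^3}\,.
\end{equation}
Here $\lambda_*M\leq2\pi\lambda_*R_0^2\to0$. For small $J$, we therefore have $E(\omega)/\sinh\pi\omega>0$ for all $\omega$. The eigenfunction $\tilde\VF$ is positive as well, so $A>0$.
\end{enumerate}
\end{defn}

\begin{defn}[General coupling.]
We show in the appendix that the rails and the rung are real analytic functions of $J\in(0,\infty)$. The eigenvalue $k(n)$ is always simple, so $\lambda_*$ and the normalized eigenfunction $\tilde\VF$ are analytic too. The compact analytic family $\lambda_*K^\E_n$ does not have the eigenvalue $1$ at small $J$. By the analytic Fredholm theorem, $(1-\lambda_*K^\E_n)^{-1}$ is meromorphic in $J$, and so is $A$. Since $A$ is not identically zero, its zeros are isolated. This proves the claim.
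\end{defn}

\section{From energy diffusion to chaos}\label{sec:diffusion}

In maximally chaotic systems, the skipped pole lies on the hydrodynamic branch. We now establish a version of this statement for any coupling. For real $0<s<1$, all poles of $\Pi$ as a function of $\lambda$ are real. Moreover, the smallest positive $\lambda$ at which $1-\lambda W_s\calR$ is not invertible is a continuous function $\lambda_{\rm h}(s)$, and
\begin{equation}\label{curve}
\lambda_{\rm h}(0^+)=1\,,\qquad \lambda_{\rm h}(1^-)=\frac{1}{k(1)}=\lambda(p_1)\,.
\end{equation}
Near $s=0$, this is the energy diffusion pole. Near $s=1$, it is the curve $\lambda_1(s)$ of \eqref{skip}.

\begin{defn}[A symmetric form of the kernel.]
For $0<s<1$, we can send $\eta$ to zero without crossing any poles. The lattice consists of the points $\pm i\nu_j$, where $\nu_j=j+\frac{s+1}{2}$ and $j\geq0$. On it, $W_s(i\nu_j)=-w_j<0$. The line integrals become
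\begin{equation}
\langle h\rangle_2=\int\frac{d\omega}{2\pi}\,\rho(\omega)h(\omega)\,,\qquad
\rho(\omega)=\frac{T_--T_+}{2i}=\frac{\sin\pi s}{2\,|\cosh\pi(\omega+is/2)|^2}\,.
\end{equation}
Using \eqref{rdisc} once more, we find the integral kernel of $\calR_{22}$:
\begin{equation}
\rho(\omega')\Re r(\omega-\omega')+\tilde R(\omega-\omega')\,
\Re\frac{\cosh\pi(\omega+is/2)}{\cosh\pi(\omega'+is/2)}\,.
\end{equation}
Let $\vartheta(\omega)$ be the phase of $\cosh\pi(\omega+is/2)$. We substitute
\begin{equation}
f(i\nu_j)=-i\sqrt{\pi w_j}\;\xi_j\,,\qquad
f(\omega)=\sqrt{W_s(\omega)/\rho(\omega)}\;\zeta(\omega)\,.
\end{equation}
Then $W_s\calR$ turns into a real symmetric compact operator $Q_s$ on $\ell^2\oplus L^2_{\rm odd}(\RR,\frac{d\omega}{2\pi})$, with the blocks
\begin{align}
Q_{11}(j,j')&=-\frac{\sqrt{w_jw_{j'}}}{2\pi}\,\bigl(r(i\nu_j-i\nu_{j'})-r(i\nu_j+i\nu_{j'})\bigr)\,,\\
Q_{21}(\omega,j)&=Q_{12}(j,\omega)=-\sqrt{\rho(\omega)W_s(\omega)\,w_j/\pi}\;\Im r(\omega+i\nu_j)\,,\\
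Q_{22}(\omega,\omega')&=\sqrt{W_s(\omega)W_s(\omega')}\,
\Bigl(\tilde R(\omega-\omega')\cos\bigl(\vartheta(\omega)-\vartheta(\omega')\bigr)\nonumber\\
&\hspace{110pt}+\sqrt{\rho(\omega)\rho(\omega')}\,\Re r(\omega-\omega')\Bigr)\,.\label{Q22}
\end{align}
The nonzero spectrum has not changed. On the lattice, we have only moved a factor $\sqrt{w}$ from one side of the operator to the other, and in the strip, we have passed to a larger space in which $\calH_2$ is dense. So the poles of $\Pi$ are real, and $\lambda_{\rm h}(s)$ is the inverse of the largest eigenvalue of $Q_s$.

That eigenvalue is continuous in $s$. It is also positive. Indeed, on a fixed bump translated to $\omega=\pm\Omega$, the first term of \eqref{Q22} gives a positive contribution of order $\Omega^{-2}$, whereas the second is exponentially small in $\Omega$.
\end{defn}

\begin{defn}[The endpoints.]
Since $\rho(\omega)\leq\sin(\pi s)/(2\sinh^2\pi\omega)$, we have
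\begin{equation}
\int\rho(\omega)\min(\omega^2,1)\,d\omega=O(\sin\pi s)\,.
\end{equation}
Together with \eqref{rbounds}, this shows that $Q_{21}$ vanishes in the Hilbert--Schmidt norm as $s\to0$ or $s\to1$. The second term of \eqref{Q22} also vanishes, because the odd part of $\Re r(\omega-\omega')$ is bounded by a multiple of $\min(|\omega|,1)\min(|\omega'|,1)$. The block $Q_{11}$ tends to the symmetrized $K^\E_0$ or $K^\E_1$, which has no positive eigenvalues.

The remaining term is the real part of $e^{i\vartheta}\bigl(\sqrt{W_s}\,\tilde R\,\sqrt{W_s}\bigr)e^{-i\vartheta}$, where $\tilde R$ acts by convolution. The middle factor is compact, so pointwise convergence of $e^{i\vartheta}$ implies convergence in norm. As $s\to1$, we have $e^{i\vartheta}\to i\sgn\omega$, which turns odd functions into even ones. The limiting operator is the retarded kernel on even functions, whose largest eigenvalue is the simple eigenvalue $k(1)$. This proves the second equation in \eqref{curve} and identifies $\lambda_{\rm h}(s)$ with $\lambda_1(s)$ near $s=1$.

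As $s\to0$, we have $e^{i\vartheta}\to1$, and the limit is $K^\R_0$ on odd functions. Here we use the Schwinger--Dyson equation, $\tilde g=W_0\,J^2\,\tilde g^{*(q-1)}$. For $\varphi=\tilde g\,h$ with odd $h$, it gives the familiar form of a linearized collision integral:
\begin{equation}
\bigl(\varphi,W_0^{-1}\varphi\bigr)-\bigl(\varphi,\tilde R*\varphi\bigr)
=\frac{J^2}{q}\int\prod_{j=1}^q\frac{\tilde g(y_j)\,dy_j}{2\pi}\;
2\pi\delta\Bigl(\sum_jy_j\Bigr)\Bigl(\sum_jh(y_j)\Bigr)^2\,.
\end{equation}
The diagonal terms of the square yield the first term on the left, and the cross terms yield the second. The right-hand side is nonnegative and vanishes only for linear $h$. So the largest eigenvalue is $1$, and it is simple. Its eigenfunction $\omega\tilde g(\omega)$ describes a change of the local temperature in the distribution function. This proves the first equation in \eqref{curve} and identifies the pole at small $s$ with energy diffusion.
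\end{defn}

\section{Summary}

The retarded kernel was introduced to describe OTOCs, but it is also a diagonal block of the time-ordered kernel at every Matsubara frequency. The resulting identity \eqref{identity} is exact within the ladder sum and includes all modes. With the identity of Gu and Kitaev, it yields the relation \eqref{magnitude} between the magnitude of the OTOC and the slope of the energy response. It also explains why the momentum $p_1$ of their maximally chaotic wavefront is a pole-skipping point, even when the system is far from maximal chaos.

Our results assume the large $N$ ladder expansion and the exponential decay of the two-point function. Two questions remain open. First, we have not shown that the exceptional set of couplings in section~\ref{sec:energy} is empty. For $n=1$, equation \eqref{skip} still holds at an exceptional coupling, but the energy correlator either has a residue with a zero of higher order or misses that line of poles. Second, the curve in section~\ref{sec:diffusion} is shown to be continuous rather than analytic, because we have not excluded level crossings between $s=0$ and $s=1$.

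\appendix
\section{Dependence on the coupling}

We show that the solution of \eqref{SD} is real analytic in $J$. Fix a coupling $J_*>0$, and choose $0<\delta<\frac12$ such that $3\delta$ is less than the decay rate of $g$. Let $X$ be the space of functions of $t$ whose product with $\cosh\delta t$ lies in the Sobolev space $H^1(\RR)$. It is a Banach algebra under pointwise multiplication. We take as the unknown the even function $a(t)=g(it)+g(-it)$, and denote ordinary Fourier transforms by hats. The function $g(it)$ is recovered by multiplying $\hat a(\omega)$ by $(1+e^{-2\pi\omega})^{-1}$, which is a bounded operation on $X$. The Schwinger--Dyson equation is then the fixed point condition $a=\Phi_J(a)$, where
\begin{gather}
b(t)=J^2\bigl(g(it)^{q-1}+g(-it)^{q-1}\bigr)\,,\qquad
\Sigma(z)=-i\int_0^\infty e^{izt}b(t)\,dt\,,\\
G(z)=\frac{1}{z-\Sigma(z)}\,,\qquad
\widehat{\Phi_J(a)}(\omega)=-G(\omega)G(-\omega)\,\hat b(\omega)\,.
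\end{gather}
The physical solution belongs to $X$, since $a$, $b$, and $a'(t)=-\int_0^tb(t-t')a(t')\,dt'$ decay sufficiently fast.

\begin{enumerate}
\item For any $a\in X$, the function $b$ decays at least as $e^{-3\delta|t|}$, so $\Sigma$ is bounded for $\Im z\geq-2\delta$. At the physical solution, $|G(z)|\leq\text{const}/(1+|z|)$ in that half-plane, and this bound survives small changes of $a$ and $J$. Hence $\Phi_J(a)$ is analytic in $(J,a)$ near the solution, and $\cosh(2\delta t)\,\Phi_J(a)\in H^3(\RR)$. The space of such functions is compactly embedded in $X$, so the derivative of $\Phi_J$ with respect to $a$ is compact.

\item This derivative does not have the eigenvalue $1$. A corresponding eigenvector would give $\delta G=G^2\,\delta\Sigma$, which at Matsubara frequencies reads $\delta G=K^\E_0\,\delta G$. As $K^\E_0$ has no positive eigenvalues, $\delta G$ vanishes at all these frequencies, and hence identically. The implicit function theorem now provides an analytic family of solutions near $J_*$. For real $J$, they are real and satisfy $\gamma(\nu):=iG(i\nu)>0$ at the Matsubara frequencies $\nu>0$.

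\item There is at most one such solution for each $J$, by the following monotonicity argument. Let $(g_1,\gamma_1)$ and $(g_2,\gamma_2)$ be two of them. Since $1/\gamma=\nu+i\Sigma(i\nu)$, Parseval's formula gives
\begin{equation}
\sum_{\nu>0}(\gamma_1-\gamma_2)\Bigl(\frac{1}{\gamma_1}-\frac{1}{\gamma_2}\Bigr)
=\pi J^2\int_0^{2\pi}(g_1-g_2)\bigl(g_1^{q-1}-g_2^{q-1}\bigr)\,d\tau\,.
\end{equation}
The left-hand side is nonpositive and the right-hand side is nonnegative, so $\gamma_1=\gamma_2$. Therefore the analytic family is the physical one.
\end{enumerate}

It follows that $(1+|z|)G(z)$ for $\Im z\geq0$, and $R(\theta)$ for $0\leq\tau\leq2\pi$, are analytic in $J$ in the supremum norm. Consequently, so are the operators $K^\R_n$, $K^\E_n$, and $\calR_{21}$ in the operator norm, as required in section~\ref{sec:energy}.

\end{document}
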